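\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{leftmargin=*,itemsep=3pt}
\setlist[enumerate,1]{label=\textup{(\arabic*)},ref=\arabic*}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\GG}{\mathbb G}
\newcommand{\calC}{\mathcal C}
\newcommand{\calD}{\mathcal D}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Ob}{\operatorname{Ob}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
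\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\numberwithin{equation}{section}

\title[The nonstandard algebras of Euclidean type]{Classification of the nonstandard selfinjective algebras of Euclidean type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Asashiba has shown that, in characteristic different from $2$, the four-dimensional algebra $\Omega(1)$ is of Euclidean type and is not standard. We determine all nonstandard selfinjective algebras of Euclidean type over an algebraically closed field of any characteristic. They are given by explicit quivers and relations, and are classified by a positive integer $r$ and a pair of ordered forests. The classification rests on a necessary and sufficient condition for standardness in terms of one element of $\PGL_2$. We also find all connected Galois covering sources of these algebras, and classify the algebras up to derived and stable equivalence. The case $r=1$ recovers the family which Bocian--Holm--Skowro\'nski state to contain every nonstandard representation-infinite domestic selfinjective algebra, so this whole family is of Euclidean type. The cases $r\ge2$ show that the family is incomplete in every characteristic, even up to stable equivalence.
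\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

In this article $\kk$ denotes an algebraically closed field of arbitrary characteristic. Algebras are finite-dimensional, basic and connected, and paths are composed from right to left. A selfinjective algebra is of \emph{Euclidean type} if it has the form $\widehat B/G$. Here $\widehat B$ is the repetitive category of a tilted algebra $B$ of Euclidean type, and $G$ is an \emph{admissible} group of automorphisms, that is, one acting freely on objects with finitely many orbits. An algebra is \emph{standard} if some simply connected locally bounded category is a Galois covering of it \cite[\S1.2]{Sko}.

The Proposition in \cite[\S2.1]{Sko} asserts that the Euclidean orbit algebras are standard. For the remaining algebras, \cite[Theorem~2.1]{BHS} makes the following statement, based in part on \cite{BS}.
\begin{quote}
The nonstandard representation-infinite domestic selfinjective algebras are exactly the modified Brauer graph algebras $\Omega(\GG)$, where the only cycle of the Brauer graph $\GG$ is a loop which is its own successor.
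\end{quote}
Asashiba \cite[Theorem~A]{A26} recently disproved the first assertion. For $\chr\kk\ne2$, he realized the smallest of the algebras $\Omega(\GG)$, denoted $\Omega(1)$, as an orbit algebra of the repetitive Kronecker category. He proved that it is nonstandard by finding all its Galois covering sources, after pointing out a gap in the argument of \cite{BS}. He also gave sufficient conditions for an orbit algebra to be standard, and noted that they provide no necessary condition \cite[Remarks~8.6 and 8.7]{A26}. Our purpose is to decide standardness for every selfinjective algebra of Euclidean type.

An \emph{ordered forest} is a finite, possibly empty, rooted forest with a linear order on its roots and on the children of each node. Isomorphic ordered forests are identified. Let $T=(T_0,T_1)$ be a pair of ordered forests with $|T|$ nodes in total, and read the index of $T_i$ modulo $2$. The quiver $\mathsf Q(T)$ has vertices $x_i$ and $e_i$, for $i\in\ZZ$ and $e\in T_i$. It is the union of the following paths, no two of which share an arrow:
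\begin{equation}\label{eq:quiver}
\begin{aligned}
 a_i&\colon\ x_i\to x_{i+1},\\
 b_i&\colon\ x_i\to e^1_i\to\cdots\to e^m_i\to x_{i+1},\\
 p_{e,i}&\colon\ e_i\to f^1_i\to\cdots\to f^l_i\to e_{i+2}.
\end{aligned}
\end{equation}
Here $e^1<\dots<e^m$ are the roots of $T_i$, the node $e\in T_i$ is not a leaf, and $f^1<\dots<f^l$ are its children. The two-sided infinite paths
\[
 \cdots a_{i+2}\,b_{i+1}\,a_i\,b_{i-1}\cdots
 \qquad\text{and}\qquad
 \cdots p_{e,i+2}\,p_{e,i}\,p_{e,i-2}\cdots
\]
are called \emph{tracks}. Let $\nu$ add $2$ to all indices. A \emph{period} is the segment of a track from a vertex $z$ to $\nu z$. We define $R(T)$ as the category given by $\mathsf Q(T)$ and the following relations.
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item A path of length two which lies on no track is zero.
\item A period followed by the next arrow of its track is zero.
\item Two periods starting at the same vertex $e_i$ are equal.
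\item $a_{i+1}b_i+b_{i+1}a_i=0$ for all $i$.
\end{enumerate}

Call $(T,r)$ \emph{allowed} if $r$ is a positive integer, and $T_0=T_1$ in case $r$ is odd. For an allowed pair, we define the algebra $\Omega_r(T)$ by reducing all indices in the quiver and the relations modulo $r$, and then replacing the single relation $a_0a_{-1}=0$ by
\begin{equation}\label{eq:deformed}
 a_0a_{-1}=b_0a_{-1}.
\end{equation}
It has $r(|T|+2)/2$ simple modules. For $r=1$ and $|T|=0$ it is
$\kk\ang{a,b}/(b^2,\,ab+ba,\,a^2-ba)$, which is $\Omega(1)$. We will refer to the condition
\begin{equation}\label{eq:star}
 |T|>0\quad\text{or}\quad\chr\kk\ne2.
\end{equation}

\begin{theoremA}
The following statements hold.
\begin{enumerate}
\item For every allowed pair $(T,r)$, the category $R(T)$ is the repetitive category of a tilted algebra of type $\widetilde A_{1,|T|+1}$, and
\[
 \Omega_r(T)\cong R(T)/\ang{\delta_r}
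\]
for an admissible infinite cyclic group $\ang{\delta_r}$. This algebra is representation-infinite and domestic.
\item A selfinjective algebra of Euclidean type is nonstandard if and only if it is isomorphic to $\Omega_r(T)$ for an allowed pair satisfying \eqref{eq:star}. Two such algebras are isomorphic if and only if they have the same $r$ and the same unordered pair $\{T_0,T_1\}$.
\item Assume \eqref{eq:star}. Up to isomorphism, the sources of the connected Galois coverings of $\Omega_r(T)$ are $R(T)$ and $R(T)/\ang{\delta_r^n}$ for $n\ge1$. The category $R(T)$ has a Galois covering with simply connected source, and its composite with $R(T)\to\Omega_r(T)$ is not Galois.
\end{enumerate}
\end{theoremA}

\begin{theoremB}
For allowed pairs $(T,r)$ and $(T',r')$, the following are equivalent.
\begin{enumerate}
\item $\Omega_r(T)$ and $\Omega_{r'}(T')$ are derived equivalent.
\item $\Omega_r(T)$ and $\Omega_{r'}(T')$ are stably equivalent.
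\item $r=r'$ and $|T|=|T'|$.
\end{enumerate}
\end{theoremB}

The main theorem of \cite{A26} concerns the case $r=1$, $|T|=0$, $\chr\kk\neq2$ of Theorem~A. The algebras $\Omega_1(T)$ are precisely the algebras $\Omega(\GG)$, and for $r=r'=1$ Theorem~B is due to Bocian--Holm--Skowro\'nski \cite[Theorem~1]{BHS}. The nonstandard algebras with $r\ge2$ contradict the statement displayed above. Theorem~\ref{thm:criterion} decides standardness directly from a given pair $(B,G)$. It shows, in particular, that $\widehat B/G$ is standard unless $B$ has type $\widetilde A_{1,q}$ for some $q$.

Three ideas are taken from \cite{A26}, where they are applied to the Kronecker algebra. They are the study of a Galois covering through the degrees in a two-dimensional space of arrows, the projective monodromy of an automorphism, and the lifting of automorphisms to a simply connected covering. We show that, in type $\widetilde A$, a repetitive category can give a nonstandard algebra only if it contains a canonical copy of the repetitive Kronecker category. The other objects mark at most two points of the projective line on which the monodromy acts. The main step is the necessity of our criterion: an arbitrary Galois covering of the orbit algebra either is a quotient of $\widehat B$, or produces an invariant pair of points containing the marked ones.

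Section~\ref{sec:conv} fixes conventions and relates simple connectedness to gradings. Section~\ref{sec:real} proves Theorem~A(1). Section~\ref{sec:mono} introduces the monodromy and derives a normal form for automorphisms. The Galois sources are determined in Section~\ref{sec:sources}, and Section~\ref{sec:criterion} completes the proof of Theorem~A. Section~\ref{sec:derived} proves Theorem~B. Section~\ref{sec:published} compares the results with the published statements.

\section{Covering conventions and gradings}\label{sec:conv}

Categories and functors are $\kk$-linear, and $\calC(z,w)$ is the space of morphisms from $z$ to $w$. An algebra is regarded as a locally bounded category with finitely many objects. A functor $F\colon\calC\to\Lambda$ between locally bounded categories is a \emph{covering} if it is surjective on objects and induces bijections
\[
 \bigoplus_{Fw=y}\calC(z,w)\to\Lambda(Fz,y),\qquad
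 \bigoplus_{Fw=y}\calC(w,z)\to\Lambda(y,Fz)
\]
for all objects $z$ and $y$. It is \emph{connected} if $\calC$ is connected. It is \emph{Galois} with group $\Gamma$ if $\Gamma$ acts on $\calC$, freely on objects and transitively on each fiber, with $F\gamma=F$ for all $\gamma\in\Gamma$. A connected locally bounded category is \emph{simply connected} if its quiver has no oriented cycle and all its bound-quiver presentations have trivial fundamental group.

Let a category $\Lambda$ be graded by a group $\Gamma$. A space of morphisms is \emph{pure} if it lies in a single degree. We call the grading \emph{trivial} if there is a function $\kappa\colon\Ob\Lambda\to\Gamma$ such that every $\Lambda(z,w)$ is pure of degree $\kappa(w)^{-1}\kappa(z)$. If $\Lambda$ is connected and the arrows of some presentation are homogeneous, this means that all closed walks have degree $1$.

The smash product $\Lambda\#\Gamma$ has objects $(z,\gamma)$, and its morphisms from $(z,\gamma)$ to $(w,\gamma')$ are the elements of $\Lambda(z,w)$ of degree $\gamma'^{-1}\gamma$. Every Galois covering of $\Lambda$ with group $\Gamma$ is isomorphic over $\Lambda$ to the projection $\Lambda\#\Gamma\to\Lambda$ for some grading \cite{CM}. The radical is homogeneous for this grading, as in \cite[Lemma~5.1]{A26}. Indeed, a unit of degree $\gamma$ in $\Lambda(z,z)$ gives an isomorphism $(z,\gamma)\cong(z,1)$, so $\gamma=1$. Thus the radical contains all components of degree different from $1$.

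The next lemma is a form of the well-known relation between coverings and fundamental groups; compare \cite{MP,Sko}.

\begin{lemma}\label{lem:sc}
Let $\calC$ be a connected locally bounded category whose quiver has no oriented cycle. Then $\calC$ is simply connected if and only if all its group gradings are trivial.
\end{lemma}
\begin{proof}
Consider a grading. The radical consists of the morphisms between distinct objects, so it and its square are homogeneous. Hence there is a presentation with homogeneous arrows. Its ideal is homogeneous, so the paths in a minimal relation have equal degrees, and so do homotopic walks. If $\calC$ is simply connected, every closed walk therefore has degree $1$.

Conversely, take a presentation and an object $o$. Choose a walk $\omega_z$ from each $z$ to $o$, with $\omega_o$ constant. Giving an arrow $\alpha\colon z\to w$ the degree $[\omega_w\alpha\omega_z^{-1}]$ defines a grading by the fundamental group. The degree of a closed walk at $o$ is its homotopy class. If the grading is trivial, so is the group.
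\end{proof}

The repetitive category $\widehat B$ of a locally bounded category $B$ has objects $z[n]$, for $z\in\Ob B$ and $n\in\ZZ$. Its only nonzero morphisms lie in
\[
 \widehat B(z[n],w[n])=B(z,w),\qquad
 \widehat B(z[n],w[n+1])=DB(w,z),
\]
where $D=\Hom_\kk(-,\kk)$. The objects $z[n]$ with fixed $n$ form a \emph{layer}, and $\nu$ denotes the automorphism $z[n]\mapsto z[n+1]$.

\begin{lemma}\label{lem:layers}
Let $B$ be a connected locally bounded category whose quiver has no oriented cycle. A grading of $\widehat B$ which is trivial on every layer is trivial. In particular, if $B$ is simply connected, so is $\widehat B$.
\end{lemma}
\begin{proof}
For any function $\kappa$, replacing each degree $\gamma$ in $\widehat B(z,w)$ by $\kappa(w)\gamma\kappa(z)^{-1}$ does not affect triviality. So we may assume that all layers lie in degree $1$. Fix $n$, and let $\gamma_z$ be the degree of the one-dimensional space $\widehat B(z[n],z[n+1])$. Let $\xi\in\widehat B(z[n],w[n+1])$ be nonzero and homogeneous, and choose $v\in B(w,z)$ with $\xi(v)\ne0$. Both composites $v\xi$ and $\xi v$ are nonzero, whence $\gamma_z=\deg\xi=\gamma_w$. As $B$ is connected, all morphisms from layer $n$ to layer $n+1$ have the same degree. A suitable function that is constant on layers now shows that the grading is trivial. The last assertion follows from Lemma~\ref{lem:sc}.
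\end{proof}

By a \emph{one-cycle gentle algebra} we mean a gentle algebra whose quiver has no oriented cycle and whose underlying graph has exactly one cycle. We use the following published facts.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item A tilted algebra of type $\widetilde D$ or $\widetilde E$ is simply connected \cite{AS88}. A tilted algebra of type $\widetilde A$ is one-cycle gentle \cite{AS87}.
\item Let $B$ be one-cycle gentle. Each arrow lies on exactly one maximal nonzero path, and each vertex lies on one or two. The quiver of $\widehat B$ consists of the layers and, for each maximal path from $s$ to $t$, arrows $t[n]\to s[n+1]$. Thus each maximal path gives a two-sided infinite path, again called a track. Periods are defined as before. The relations say that a path contained in no period is zero, and that periods with the same source are equal. The segments of periods, with these identifications, form a basis of $\widehat B$ \cite{Ri97,Sc}. This \emph{path basis} consists of the copies of the nonzero paths of $B$ and of their dual basis vectors.
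\item If $B$ is tilted of Euclidean type $\Delta$, then $\underline{\operatorname{mod}}\,\widehat B\simeq D^b(\operatorname{mod}\kk\Delta)$ as triangulated categories \cite{Ha}. Moreover, $\widehat B$ is locally support-finite \cite{ANS}. Hence, for an admissible infinite cyclic group $G$, the stable Auslander--Reiten quiver of $\widehat B/G$ is the quotient by $G$ of that of $\widehat B$ \cite{Ga,DS}.
\end{enumerate}

For a one-cycle gentle algebra $B$, give weight $1$ to one arrow of the cycle and weight $0$ to all other arrows. Give the dual basis vector of a path the negative of the weight of that path. This defines the \emph{weight grading} $\wt$ of $\widehat B$ by $\ZZ$, for which the path basis is homogeneous. The cycle has weight $\pm1$, so $\widehat B$ is not simply connected by Lemma~\ref{lem:sc}.

\section{The Euclidean orbit realizations}\label{sec:real}

We first identify the categories $R(T)$ among the repetitive categories of one-cycle gentle algebras. A category is \emph{Schurian} if all its morphism spaces have dimension at most one.

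\begin{lemma}\label{lem:core}
Let $B$ be one-cycle gentle and not Schurian, and put $R=\widehat B$. There are distinct objects $x_i$, $i\in\ZZ$, with $\nu x_i=x_{i+2}$, such that the spaces $V_i=R(x_i,x_{i+1})$ have dimension two and all other morphism spaces have dimension at most one. The two basis paths in $V_i$ can be named $(-1)^ia_i$ and $b_i$ so that
\begin{equation}\label{eq:core}
 a_{i+1}a_i=b_{i+1}b_i=0,\qquad a_{i+1}b_i=-b_{i+1}a_i\ne0.
\end{equation}
\end{lemma}
\begin{proof}
Take two distinct nonzero paths in $B$ with the same source $x$ and target $y$. There is no oriented cycle, so they lie on distinct maximal paths $\mathsf m,\mathsf m'$. These share no arrow. They share no vertex other than $x,y$, since a third common vertex would give a second cycle. Thus our two paths form the unique cycle, and are determined by it. Hence $\dim B(x,y)=2$, and all other morphism spaces of $B$ have dimension at most one.

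Put $x_{2n}=x[n]$ and $x_{2n+1}=y[n]$. The tracks of $\mathsf m$ and $\mathsf m'$ meet exactly in these objects. Name their segments so that $a$ and $b$ alternate along each track. By (F2), we have $a_{i+1}a_i=b_{i+1}b_i=0$ and $a_{i+1}b_i=b_{i+1}a_i\ne0$. Now change the sign of $a_i$ for odd $i$.
\end{proof}

The full subcategory on the $x_i$ is called the \emph{core} of $R$. It is a repetitive Kronecker category. We identify each $V_i$ with $V=\kk a\oplus\kk b$ through the basis $a_i,b_i$. For $v\in V_i$ and $v'\in V_{i+1}$, the relations \eqref{eq:core} give
\begin{equation}\label{eq:wedge}
 v'v=0\quad\Longleftrightarrow\quad v,v'\text{ are linearly dependent in }V.
\end{equation}
A \emph{line} is a one-dimensional subspace. A line in $V$ is \emph{marked} if it equals $R(z,x_{i+1})R(x_i,z)$ for some $i$ and some object $z$ outside the core. By the path basis, only $\kk a$ and $\kk b$ can be marked. The line $\kk a$ is marked exactly when some $a_i$ has length at least two, and likewise for $\kk b$.

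\begin{lemma}\label{lem:forests}
In Lemma~\ref{lem:core}, assume that at most one line is marked. Then $R\cong R(T)$ for some $T$.
\end{lemma}
\begin{proof}
We may choose the names so that all $a_i$ have length one. Consider the bipartite incidence graph of the vertices and the maximal paths of $B$. It arises from the underlying graph of the quiver by replacing each maximal path by a star. So it is connected and has exactly one cycle, namely $x,\mathsf m,y,\mathsf m'$. The vertices $x,y$ have no other neighbors, and deleting them leaves two trees rooted at $\mathsf m$ and $\mathsf m'$. The remaining vertices of $B$ thus form two rooted forests. Their roots are the remaining vertices on $\mathsf m$ and on $\mathsf m'$, respectively. If a node $e$ lies on two maximal paths, its children are the other vertices on the one farther from the cycle.

For $j=0,1$, the path $b_j$ meets exactly one copy of each root of one of the forests. Call that forest $T_j$, and denote the copy of a root $e$ by $e_j$. Suppose that $e_j$ has been defined and that $e$ has children. The period starting at $e_j$ on the track containing the children meets exactly one copy of each child $f$; denote it by $f_j$. Order roots and children as they are met, and put $e_{j+2n}=\nu^ne_j$. This identifies the quiver and the tracks of $R$ with those of $\mathsf Q(T)$.

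It remains to compare signs. The sign change of the $a_i$ with $i$ odd negates every period of the track containing $b_0$. Change also the sign of the last arrow of each $p_{e,i}$ with $i$ even. Then all periods starting at a vertex $e_i$ are negated for even $i$ and unchanged for odd $i$. So the relations of (F2) become (R1)--(R4).
\end{proof}

\begin{proposition}\label{prop:tilted}
For every $T$ there is a tilted algebra $B(T)$ of type $\widetilde A_{1,|T|+1}$ whose repetitive category is $R(T)$.
\end{proposition}
\begin{proof}
The vertices of $B(T)$ are $x$, $y$ and the nodes of $T_0$ and $T_1$. We list its maximal paths, and impose as relations all paths of length two lying on none of them. Two of them are
\[
 x\to e^1\to\cdots\to e^m\to y,\qquad
 c^1\to\cdots\to c^{m'}\to x\to y,
\]
where $e^1<\dots<e^m$ are the roots of $T_0$ and $c^1<\dots<c^{m'}$ are those of $T_1$. There is one more for each node $e\in T_j$ having children $f^1<\dots<f^l$. If $e$ has depth $d$, where roots have depth $1$, this path is
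\[
 f^1\to\cdots\to f^l\to e\quad(d+j\text{ odd}),\qquad
 e\to f^1\to\cdots\to f^l\quad(d+j\text{ even}).
\]
This algebra is one-cycle gentle and not Schurian. The arrow $x\to y$ of the second path and the connecting arrow of the first path serve as $a_0$ and $-a_1$. The construction in Lemma~\ref{lem:forests} returns $T$, so the repetitive category is $R(T)$.

The full subcategory $C$ on $x,e^1,\dots,e^m,y$ is hereditary of type $\widetilde A_{1,m+1}$. Each connected component of its complement is joined to $C$ by a single arrow. This arrow goes from the last child of some $e^s$ to $e^s$, or from $c^{m'}$ to $x$; call its source the base of the component. By the parity rule, each vertex of the component has at most one incoming and at most one outgoing arrow joining it to vertices farther from the base. The relations at that vertex consist of the composite of these two arrows, when both exist. Thus each component is a branch in the sense of \cite[\S4.4]{Ri84}.

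The $C$-module by which a branch is attached is the simple module at $e^s$, or the two-dimensional string module of the arrow $x\to y$. These modules are pairwise nonisomorphic and lie at the mouth of one tube of rank $m+1$. The branches have $|T|-m$ vertices in total. So $B(T)$ is a tubular extension of $C$ of extension type $(1,|T|+1)$. A tubular extension of a tame concealed algebra of extension type $(p,q)$ is tilted of type $\widetilde A_{p,q}$ \cite[\S4.9]{Ri84}.
\end{proof}

In $R(T)$, the line $\kk a$ is not marked, and $\kk b$ is marked if and only if $|T|>0$. For an allowed pair $(T,r)$, let $\sigma_r$ be the automorphism of $R(T)$ which adds $r$ to all indices.

\begin{proposition}\label{prop:orbit}
There is an automorphism $u$ of $R(T)$ which sends each $a_i$ to $a_i+b_i$ and fixes all objects and all other arrows. If $(T,r)$ is allowed and $\delta_r=\sigma_ru$, then $\ang{\delta_r}$ is admissible and $R(T)/\ang{\delta_r}\cong\Omega_r(T)$.
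\end{proposition}
\begin{proof}
For arbitrary scalars $\lambda_i$, put $a_i'=a_i+\lambda_ib_i$. In a path of length at least two on a track, each $a_i$ is adjacent to an arrow of $b_{i-1}$ or $b_{i+1}$. The product of that arrow with $b_i$ vanishes by (R1). Replacing the $a_i$ by the $a_i'$ therefore does not change such a path, and (R2)--(R4) keep their form. The only relations in (R1) involving these arrows are $a_ia_{i-1}=0$. In view of $b_ib_{i-1}=0$ and (R4), they are equivalent to
\[
 a_i'a_{i-1}'=(\lambda_i-\lambda_{i-1})\,b_ia_{i-1}'.
\]
We obtain a new presentation of $R(T)$, in which only these relations have changed.

Taking all $\lambda_i=1$ gives $u$. Now take $\lambda_i=\lfloor i/r\rfloor$. Then $\delta_r(a_i')=a'_{i+r}$, so $\delta_r$ acts on the new presentation by adding $r$ to all indices. This action is free on vertices, with finitely many orbits. The orbit category is presented by the orbits of the arrows and of the relations. Since $\lambda_i-\lambda_{i-1}$ is $1$ for $r\mid i$ and $0$ otherwise, this is the presentation of $\Omega_r(T)$.
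\end{proof}

\begin{proposition}\label{prop:domestic}
The algebra $\Omega_r(T)$ is representation-infinite and domestic.
\end{proposition}
\begin{proof}
The algebra is selfinjective, so its nonprojective indecomposable modules are annihilated by its socle. The socle is spanned by the periods. The quotient by it is a string algebra whose nonzero paths are the proper segments of periods.

Lift a two-sided infinite string to $\mathsf Q(T)$, and cut it into maximal direct and inverse pieces. Consecutive pieces lie on different tracks, and the two ends of a piece lie in different $\nu$-orbits. Consider the finite graph whose vertices are the tracks and whose edges are the $\nu$-orbits lying on two tracks. The string gives a two-sided infinite walk in this graph without backtracking. Such a walk stays on the unique cycle, whose edges are the orbits of $x_0$ and $x_1$. Hence the string repeats $b_i^{-1}a_i$ or its inverse, for one $i$. There are thus exactly $r$ bands, up to rotation and inversion. The assertion follows from the classification of the indecomposable modules by strings and bands \cite{BR}.
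\end{proof}

Propositions~\ref{prop:tilted}, \ref{prop:orbit} and \ref{prop:domestic} prove Theorem~A(1).

\section{Monodromy and a normal form}\label{sec:mono}

Let $R$ be as in Lemma~\ref{lem:core}, and let $g\in\Aut R$. Since $g$ permutes the two-dimensional morphism spaces, there is an integer $r$, the \emph{shift} of $g$, with $gx_i=x_{i+r}$ for all $i$. Let $M_i\in\GL(V)$ be the map $g\colon V_i\to V_{i+r}$. By \eqref{eq:wedge}, the vectors $M_{i+1}v$ and $M_iv$ are proportional for every $v\in V$. So $M_{i+1}$ is a scalar multiple of $M_i$. The common class
\[
 \mu(g)=[M_i]\in\PGL(V)
\]
is the \emph{monodromy} of $g$. The map $\mu$ is a group homomorphism, and $\mu(g)$ permutes the marked lines. The same argument applies to an isomorphism between two cores. Hence the conjugacy class of $\mu(g)$ depends only on the core and the restriction of $g$ to it. For the Kronecker algebra, $\mu(g)$ is the projective monodromy of \cite[Proposition~8.5]{A26}.

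A \emph{frame} is a set of two distinct lines in $V$ which contains all marked lines.

\begin{lemma}\label{lem:dichotomy}
Let $R$ be graded by an arbitrary group.
\begin{enumerate}
\item If all $V_i$ are pure, then the grading is trivial.
\item Otherwise there is a frame which, for every $i$, is the set of homogeneous lines of $V_i$. If $g\in\Aut R$ preserves degrees, then $\mu(g)$ preserves this frame.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) All morphism spaces are pure. In each layer the arrows are therefore homogeneous, and the two paths forming the cycle have the same degree. So the grading is trivial on each layer, and Lemma~\ref{lem:layers} applies.

(2) Suppose that $V_i$ is not pure. It has exactly two homogeneous lines $L,L'$, of degrees $\gamma\ne\gamma'$. The annihilator of a homogeneous subspace is homogeneous. By \eqref{eq:wedge}, the lines $L,L'$ are thus homogeneous in $V_{i+1}$, say of degrees $\eta,\eta'$. Both mixed products span the one-dimensional space $R(x_i,x_{i+2})$. Hence $\eta'\gamma=\eta\gamma'$, and $\eta\ne\eta'$. The same reasoning applies to $V_{i-1}$. By induction, $L,L'$ are the only homogeneous lines in every $V_j$. A marked line is a product of two morphism spaces, so it is homogeneous in some $V_j$. Thus $\{L,L'\}$ is a frame. Finally, an automorphism preserving degrees maps homogeneous lines to homogeneous lines.
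\end{proof}

\begin{lemma}\label{lem:rigid}
Let $\varphi\colon R(T)\to R(T')$ be an isomorphism. There is an integer $s$ such that $T_i=T'_{i+s}$, $\varphi x_i=x_{i+s}$ and $\varphi e_i=e_{i+s}$ for all $i\in\ZZ$ and $e\in T_i$.
\end{lemma}
\begin{proof}
The two-dimensional morphism spaces give $s$ with $\varphi x_i=x_{i+s}$. We recover the other labels from the category and the sequence $(x_i)$. Join two objects if there is a nonzero morphism between them. The distance of $e_i$ from the core is then the depth of $e$. The objects $e_i$ with $e$ a root of $T_i$ are the objects $z$ outside the core with $R(z,x_{i+1})R(x_i,z)\ne0$. The objects $f_i$ with $f$ a child of $e$ are the objects $w$ farther from the core than $e_i$ with $R(e_i,w)\ne0$. Two distinct roots, or children of one node, satisfy $f<f'$ exactly when $R(f_i,f'_i)\ne0$. So $\varphi$ induces isomorphisms $T_i\to T'_{i+s}$. An isomorphism between ordered forests is unique, which proves the lemma.
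\end{proof}

Let $H$ be $\PGL(V)$ if $|T|=0$, and the stabilizer of $\kk b$ in $\PGL(V)$ if $|T|>0$. It contains the monodromy of every automorphism of $R(T)$. An element of $H$ is \emph{diagonalizable} if its representatives in $\GL(V)$ are.

\begin{lemma}\label{lem:H}
For $R=R(T)$, the following statements hold.
\begin{enumerate}
\item Every element of $H$ is the monodromy of an automorphism of shift $0$.
\item The group $H$ acts transitively on frames, and its nondiagonalizable elements are conjugate in $H$ to $\mu(u)$.
\item An element of $H$ preserves no frame if and only if it is nondiagonalizable and \eqref{eq:star} holds.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $|T|=0$, then $\GL(V)$ acts on $R$ through its action on all $V_i$. In general, multiplying each morphism of weight $j$ by $\lambda^j$, for a fixed $\lambda\in\kk^\times$, is an automorphism. The weights of $a_0$ and $b_0$ differ by one, so these automorphisms give all diagonal elements of $\PGL(V)$. Together with $\mu(u)$, the diagonal elements generate the stabilizer of $\kk b$.

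(2) For $|T|=0$ this follows from change of basis and the Jordan form. For $|T|>0$, the group $H$ is the group of affine transformations of the affine line formed by the lines different from $\kk b$. Frames correspond to its points. The nondiagonalizable elements are the nonzero translations, and these are conjugate.

(3) A diagonalizable element has a pair of eigenlines containing any given eigenline, so it preserves a frame. A nondiagonalizable element is represented by $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ in some basis, and fixes exactly one line. If it preserves a frame, it interchanges the two lines of the frame. Then no line is marked, and its square fixes three lines and is the identity. So $|T|=0$ and $\chr\kk=2$. Conversely, in that case the element has order two, and any orbit of size two is a frame.
\end{proof}

\begin{proposition}\label{prop:normal}
Let $g\in\Aut R(T)$ have shift $r\ge1$ and nondiagonalizable monodromy. Then $(T,r)$ is allowed and $g$ is conjugate to $\delta_r$. In particular, $R(T)/\ang g\cong\Omega_r(T)$.
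\end{proposition}
\begin{proof}
The pair is allowed by Lemma~\ref{lem:rigid}. By Lemma~\ref{lem:H}, after conjugating $g$ we may assume that $\mu(g)=\mu(u)=\mu(\delta_r)$. Then $\delta_r^{-1}g$ fixes all objects, by Lemma~\ref{lem:rigid}, and acts on each morphism space by a scalar. These scalars define a grading by $\kk^\times$ in which all $V_i$ are pure.

For a function $\kappa\colon\Ob R(T)\to\kk^\times$, let $\iota_\kappa$ be the automorphism which multiplies the morphisms $z\to w$ by $\kappa(w)^{-1}\kappa(z)$. Lemma~\ref{lem:dichotomy}(1) gives $g=\delta_r\iota_\kappa$ for some $\kappa$. Every $\delta_r$-orbit is infinite, so we can solve $c(z)/c(\delta_rz)=\kappa(z)$ for $c$ recursively along each orbit. Then $\iota_c^{-1}\delta_r\iota_c=\delta_r\iota_\kappa=g$.
\end{proof}

\section{The sources of the Galois coverings}\label{sec:sources}

In this section $R=R(T)$, the automorphism $g$ of $R$ has shift $r\ge1$, and $\pi\colon R\to\Lambda=R/\ang g$ is the orbit projection. Let $F\colon\calC\to\Lambda$ be a connected Galois covering with an arbitrary group $\Gamma$. We identify it with the projection of a smash product $\Lambda\#\Gamma$. The subspaces $\pi R(z,w)$ need not be homogeneous. We first show that the grading nevertheless passes to $R$.

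Define a real \emph{height} $h$ on the vertices as follows. Put $h(x_i)=i$, and space the vertices of $b_i$ equally between $i$ and $i+1$. Recursively, space the vertices of $p_{e,i}$ equally between $h(e_i)$ and $h(e_{i+2})=h(e_i)+2$. Arrows increase the height, and periods increase it by $2$. With Lemma~\ref{lem:rigid} we obtain
\begin{equation}\label{eq:height}
\begin{gathered}
 h(gz)=h(z)+r,\\
 0<h(w)-h(z)\le2\quad\text{if }z\ne w\text{ and }R(z,w)\ne0.
\end{gathered}
\end{equation}
Recall that $\Lambda(\pi z,\pi w)=\bigoplus_{j\in\ZZ}\pi R(z,g^jw)$. For $h(z)<h(w)$, put
\[
 U(z,w)=\bigoplus_{j\ge0}\pi R(z,g^jw),\qquad N(z,w)=U(z,gw).
\]
By \eqref{eq:height}, only $j=0,1$ contribute. Thus $N(z,w)=\pi R(z,gw)$ and $N(z,gw)=0$, and $N(z,w)=0$ if $r\ge2$. We have $U(gz,gw)=U(z,w)$. For $h(z)<h(w)<h(y)$ we also have
\begin{equation}\label{eq:filtration}
\begin{gathered}
 U(w,y)U(z,w)\subseteq U(z,y),\\
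 N(w,y)U(z,w)+U(w,y)N(z,w)\subseteq N(z,y).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:induced}
All spaces $U(z,w)$ are homogeneous. The isomorphisms $R(z,w)\cong U(z,w)/N(z,w)$ define a $\Gamma$-grading of $R$, and $g$ preserves its degrees.
\end{lemma}
\begin{proof}
Fix $z$ and a $g$-orbit, and let $w$ be the lowest object of the orbit with $h(w)>h(z)$. Then $U(z,w)=\rad\Lambda(\pi z,\pi w)$ is homogeneous, and $U(z,g^jw)=0$ for $j\ge2$. It remains to consider $N(z,w)$. We may assume that $R(z,w)$ and $R(z,gw)$ are both nonzero, since otherwise $N(z,w)$ is $U(z,w)$ or $0$. Then $r=1$.

Two objects $e_i,f_j$ outside the core lie on a common track only if $i\equiv j\pmod2$. As $g$ adds $1$ to the index, one of $z,w$ belongs to the core. If $z=x_i$, then $h(gw)>i+1$, and every nonzero path from $z$ to $gw$ passes through $x_{i+1}$. If $w=x_i$, every nonzero path from $z$ to $gw=x_{i+1}$ passes through $x_i$. In the two cases we get, respectively,
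\[
 N(z,w)=U(gz,gw)\,U(x_i,x_{i+1}),\qquad
 N(z,w)=U(x_i,x_{i+1})\,U(z,w).
\]
Here $U(x_i,x_{i+1})=\rad\Lambda(\pi x_i,\pi x_i)$. So $N(z,w)$ is a product of homogeneous spaces, and is homogeneous.

Give the identities degree $1$. By \eqref{eq:filtration}, the gradings of the quotients $U(z,w)/N(z,w)$ are compatible with composition. They are preserved by $g$ because $\pi g=\pi$.
\end{proof}

We call this the grading \emph{induced} by $F$.

\begin{proposition}\label{prop:sources}
Suppose that all $V_i$ are pure for the induced grading. Then $\Gamma\cong\ZZ/n\ZZ$ for some $n\ge0$. There are an automorphism $\phi$ of $\Lambda$ and a Galois covering $\Phi\colon R\to\calC$ with group $\ang{g^n}$ such that $F\Phi=\phi\pi$. In particular, $\calC\cong R/\ang{g^n}$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:dichotomy}(1), there is a function $\kappa$ such that $R(z,w)$ has degree $\kappa(w)^{-1}\kappa(z)$. Since $g$ preserves degrees, $\kappa(gz)\kappa(z)^{-1}=\kappa(gw)\kappa(w)^{-1}$ whenever $R(z,w)\ne0$. As $R$ is connected, there is $t\in\Gamma$ with $\kappa(gz)=t\kappa(z)$ for all $z$. For $v\in R(z,w)$, let $\psi(v)$ be the component of $\pi(v)$ of degree $\kappa(w)^{-1}\kappa(z)$, and put $\psi z=\pi z$.

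\smallskip\noindent
\textit{Claim 1. We have $\psi=\phi\pi$ for an automorphism $\phi$ of $\Lambda$.}
Let $h(z)<h(w)$. The quotient $U(z,w)/N(z,w)$ is pure of degree $\kappa(w)^{-1}\kappa(z)$. Since $N(z,gw)=0$, the space $N(z,w)=U(z,gw)$ is pure of degree $\kappa(w)^{-1}t^{-1}\kappa(z)$. If $t=1$, it follows that $\psi=\pi$. If $t\ne1$, the two degrees differ, and $\psi(v)$ is the unique element of degree $\kappa(w)^{-1}\kappa(z)$ in the coset $\pi(v)+N(z,w)$. This uniqueness and \eqref{eq:filtration} give $\psi(v'v)=\psi(v')\psi(v)$. So $\psi$ is a functor in both cases.

Since $\psi g=\psi$, we have $\psi=\phi\pi$ for an endofunctor $\phi$ of $\Lambda$ which fixes objects. On each morphism space, $\phi$ is unitriangular with respect to the decomposition $\bigoplus_j\pi R(z,g^jw)$. Hence it is an automorphism.

\smallskip\noindent
\textit{Claim 2. The assignments $\Phi z=(\pi z,\kappa(z))$ and $\Phi v=\psi(v)$ give the required covering.}
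They define a functor $R\to\Lambda\#\Gamma$ with $F\Phi=\phi\pi$ and $\Phi g=t\Phi$. Both $F$ and $F\Phi$ are coverings. Therefore $\Phi$ induces bijections
\[
 \bigoplus_{\Phi w=c}R(z,w)\to\calC(\Phi z,c),\qquad
 \bigoplus_{\Phi w=c}R(w,z)\to\calC(c,\Phi z)
\]
for all objects $z$ of $R$ and $c$ of $\calC$. In particular, an object joined to the image of $\Phi$ by a nonzero morphism belongs to that image. Since $\calC$ is connected, $\Phi$ is surjective on objects. Now $\Phi(g^jz)=(\pi z,t^j\kappa(z))$ shows that $\Gamma=\ang t$. If $\Gamma\cong\ZZ/n\ZZ$, then $\Phi g^n=\Phi$, and the fibers of $\Phi$ are the $\ang{g^n}$-orbits.
\end{proof}

\begin{corollary}\label{cor:nonstandard}
If $\mu(g)$ preserves no frame, then the connected Galois covering sources of $\Lambda$ are, up to isomorphism, $R$ and $R/\ang{g^n}$ for $n\ge1$. In this case $\Lambda$ is not standard.
\end{corollary}
\begin{proof}
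All the listed categories are Galois coverings of $\Lambda$. Conversely, by Lemmas~\ref{lem:induced} and \ref{lem:dichotomy}(2), Proposition~\ref{prop:sources} applies to every connected Galois covering. For $n\ge1$, the quiver of $R/\ang{g^n}$ is finite and has no sink, so it has an oriented cycle. The category $R$ is not simply connected because its weight grading is not trivial.
\end{proof}

\section{A simply connected covering and the standardness criterion}\label{sec:criterion}

Let $B$ be any one-cycle gentle algebra, and put $R=\widehat B$. Let
\[
 P\colon\calD=R\#\ZZ\longrightarrow R
\]
be the Galois covering given by the weight grading. The dual of $B(w,z)_j$ is the part of weight $-j$ in $DB(w,z)$. It follows that $\calD$ is the repetitive category of $B\#\ZZ$. The quiver of $B\#\ZZ$ is the universal covering of the quiver of $B$, and is a tree. So $\calD$ is simply connected by Lemma~\ref{lem:layers}. For the Kronecker algebra, $\calD$ is the grid of \cite[\S7]{A26}.

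Call an automorphism of $R$ \emph{monomial} if it permutes the lines spanned by the elements of the path basis. The next result is close to the standardness of selfinjective special biserial algebras \cite{PS}. We prove it by the lifting method of \cite[Theorem~8.2]{A26}.

\begin{proposition}\label{prop:monomial}
If an admissible group $G$ consists of monomial automorphisms of $R$, then the composite $\calD\to R\to R/G$ is Galois. Hence $R/G$ is standard.
\end{proposition}
\begin{proof}
We first note that an endofunctor $S$ of $\calD$ with $PS=P$ is the identity as soon as it fixes one object. Indeed, $S$ adds an integer to the second coordinate of each object, and preserves the element of $R$ underlying each morphism. Comparing weights shows that the integer is the same at the two ends of a nonzero morphism, and $\calD$ is connected.

Let $g\in G$, and let $z,z'$ be objects of $\calD$ with $gPz=Pz'$. Give each lift $v$ of a basis path the degree $\wt(gPv)$. This is a $\ZZ$-grading of $\calD$, because $g$ is monomial. It is trivial by Lemma~\ref{lem:sc}, say with function $\kappa$. Then $Sw=(gPw,\kappa(w))$ and $Sv=gPv$ define an endofunctor of $\calD$ with $PS=gP$. Adding a constant to $\kappa$, we arrange that $Sz=z'$. In the same way, $g^{-1}$ has a lift sending $z'$ to $z$. By the first paragraph, this lift is inverse to $S$.

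Let $E$ be the group of all $S\in\Aut\calD$ such that $PS=gP$ for some $g\in G$. The composite $\calD\to R/G$ is an $E$-invariant covering, and we have shown that $E$ is transitive on its fibers. If $S\in E$ fixes an object, so does the corresponding $g$. Then $g=1$, and $S=1$ by the first paragraph. Thus $E$ acts freely on objects.
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $B$ be tilted of Euclidean type, and let $G$ be an admissible group of automorphisms of $\widehat B$.
\begin{enumerate}
\item If $B$ has type $\widetilde D$ or $\widetilde E$, or is Schurian, then $\widehat B/G$ is standard.
\item In all other cases, $G$ is generated by an automorphism $g$ of shift $r\ge1$, and $\widehat B/G$ is standard if and only if $\mu(g)$ preserves a frame.
\item If $\widehat B/G$ is not standard, then $\widehat B\cong R(T)$ and $\widehat B/G\cong\Omega_r(T)$ for an allowed pair satisfying \eqref{eq:star}, and $B$ has type $\widetilde A_{1,|T|+1}$.
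\end{enumerate}
\end{theorem}
\begin{proof}
(1) In types $\widetilde D$ and $\widetilde E$, the category $\widehat B$ is itself simply connected, by (F1) and Lemma~\ref{lem:layers}. In type $\widetilde A$, the algebra $B$ is one-cycle gentle. If it is Schurian, so is $\widehat B$. Then all automorphisms are monomial, and Proposition~\ref{prop:monomial} applies.

(2) Now Lemma~\ref{lem:core} applies. An automorphism of shift $0$ fixes $x_0$, so the shift embeds $G$ into $\ZZ$. Since there are only finitely many orbits, $G\ne1$. This gives $g$.

If $\mu(g)$ preserves $\{\kk a,\kk b\}$, then $g$ is monomial, because all morphism spaces other than the $V_i$ have dimension at most one. The orbit algebra is then standard. This settles the case of two marked lines, in which $\{\kk a,\kk b\}$ is the only frame and is always preserved.

Otherwise we may assume that $\widehat B=R(T)$, by Lemma~\ref{lem:forests}. If $\mu(g)$ preserves a frame, Lemma~\ref{lem:H} gives a conjugate of $g$ whose monodromy preserves $\{\kk a,\kk b\}$. Conjugate automorphisms have isomorphic orbit algebras, so $\widehat B/G$ is standard. If $\mu(g)$ preserves no frame, Corollary~\ref{cor:nonstandard} applies.

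(3) We are in the last case just considered. By Lemma~\ref{lem:H}(3), the monodromy is nondiagonalizable and \eqref{eq:star} holds. Proposition~\ref{prop:normal} identifies the orbit algebra. By (F3) and Proposition~\ref{prop:tilted}, the algebra $B$ is derived equivalent to a hereditary algebra of type $\widetilde A_{1,|T|+1}$, which determines its type.
\end{proof}

\begin{proof}[Proof of Theorem~A\textup{(2)} and \textup{(3)}]
Let $(T,r)$ be allowed and satisfy \eqref{eq:star}. By Lemma~\ref{lem:H}(3), the element $\mu(\delta_r)=\mu(u)$ preserves no frame. Corollary~\ref{cor:nonstandard} gives the list of sources and shows that $\Omega_r(T)$ is not standard. Consequently the composite $\calD\to R(T)\to\Omega_r(T)$ cannot be Galois. This proves (3). Together with Theorem~\ref{thm:criterion}(3), it also proves the first assertion of (2).

Adding $1$ to all indices gives an isomorphism $R(T_0,T_1)\to R(T_1,T_0)$ which commutes with $\delta_r$. So the order of the two forests does not matter. Conversely, suppose that $\Omega_r(T)\cong\Omega_{r'}(T')$, with both pairs satisfying \eqref{eq:star}. By (3), each algebra has only one connected Galois source with infinitely many objects. Hence $R(T)\cong R(T')$, and $\{T_0,T_1\}=\{T_0',T_1'\}$ by Lemma~\ref{lem:rigid}. Counting simple modules now gives $r=r'$.
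\end{proof}

\section{Derived and stable equivalences}\label{sec:derived}

We prove Theorem~B. Derived equivalent selfinjective algebras are stably equivalent \cite{Rk2}. A stable equivalence between selfinjective algebras of Loewy length at least three preserves the stable Auslander--Reiten quiver \cite[\S X.1]{ARS}. The implication from (2) to (3) therefore follows from the next lemma.

\begin{lemma}\label{lem:AR}
The stable Auslander--Reiten quiver of $\Omega_r(T)$ has exactly $r$ components which are not tubes. The largest rank of its tubes is $|T|+1$.
\end{lemma}
\begin{proof}
By (F3), the stable Auslander--Reiten quiver of $R(T)$ is that of the derived category of type $\widetilde A_{1,|T|+1}$. It consists of transjective components $\mathcal X_j=\mathcal X_0[j]$ and families of tubes $\mathcal T_j=\mathcal T_0[j]$, for $j\in\ZZ$. The largest rank in each family is $|T|+1$. We number the families so that $\mathcal X_j$ is the only transjective component with nonzero morphisms to $\mathcal T_j$. A triangle autoequivalence then adds one and the same integer to all indices $j$.

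The Nakayama functor is $\tau[2]$, so for $\nu$ this integer is $\pm2$. The automorphisms $\delta_r^2$ and $\nu^r$ agree on objects, and hence on the isomorphism classes of simple modules. So the integer for $\delta_r$ is $\pm r$. Passing to the quotient by $\ang{\delta_r}$ proves the lemma.
\end{proof}

For the remaining implication we lift Kauer moves to $R(T)$ and push them down again, following the covering technique of \cite{A97}. For the special biserial coverings of Brauer graph algebras, such moves are studied in \cite{Xi}.

Put $A(T)=R(T)/\ang\nu$. Undoing the sign changes of Lemma~\ref{lem:forests} shows that $A(T)$ is a Brauer graph algebra with all multiplicities one. The edges of its graph are the $\nu$-orbits of objects, and the cyclic orders are given by the tracks. A leaf $f$ of a forest is an edge with an end of valency one, and exactly one arrow $\beta\colon f\to e$ starts at $f$. We use the following case of Kauer's theorem \cite{Ka}. Replacing the object $f$ by the cone of $\beta$ in $K^b(\add A(T))$ gives a tilting complex. Its endomorphism algebra is the Brauer graph algebra obtained by moving $f$ to the other end of $e$, as the immediate successor of $e$.

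Suppose that the leaf $f$ is the last child of its parent or the last root of its forest. Then the new algebra is $A(T')$, where $T'$ is obtained as follows.
\begin{enumerate}[label=\textup{(M\arabic*)}]
\item If $f$ has parent $e$, it becomes the sibling immediately after $e$. Here the roots of a forest count as siblings.
\item If $f$ is a root, it becomes the first root of the other forest.
\end{enumerate}
If $T_0=T_1$, we can perform the same move (M1) in the two forests successively. The first move does not change the source or the target of the arrow used in the second, and that arrow spans its morphism space. So the two moves together are given by the tilting complex in which both copies of $f$ are replaced by cones.

\begin{proposition}\label{prop:moves}
Let $(T,r)$ be allowed. If $r$ is even, let $T'$ arise from $T$ by one move. If $r$ is odd, let it arise by the same move \textup{(M1)} in both forests. Then $\Omega_r(T)$ and $\Omega_r(T')$ are derived equivalent.
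\end{proposition}
\begin{proof}
Put $R=R(T)$, and let $X$ be the set of objects $f_i$ corresponding to the moved nodes. For $z\in X$, let $\beta_z$ be the arrow starting at $z$; its target is not in $X$. Let $R'$ be the full subcategory of $K^b(\add R)$ formed by the objects of $R$ outside $X$ and the cones of the $\beta_z$. Its objects are pairwise nonisomorphic. Both $\nu$ and $\delta_r$ permute the $\beta_z$, so each acts freely on $R'$. Let $\rho$ be either of them, and let $\pi\colon R\to R/\ang\rho$ be the projection. Applying the covering property to Hom complexes gives
\begin{equation}\label{eq:pushdown}
 \Hom(\pi Y,\pi Z[m])\cong\bigoplus_{j\in\ZZ}\Hom(\rho^jY,Z[m])
\end{equation}
for all objects $Y,Z$ of $R'$ and all $m\in\ZZ$.

Take first $\rho=\nu$. The objects $\pi Y$ form the tilting complex described above. Hence $\Hom(Y,Z[m])=0$ for $m\ne0$, and $R'\to A(T')$ is a Galois covering with group $\ZZ$. It is connected, since $A(T')$ is connected and $R'$ contains the core of $R$, which is connected and $\nu$-stable. The two morphism spaces between $\pi x_0$ and $\pi x_1$ are the images of the spaces $R'(x_i,x_{i+1})=V_i$. They are therefore pure for the grading given by this covering. Proposition~\ref{prop:sources}, applied to $R(T')$ and $g=\nu$, gives $R'\cong R(T')$.

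The core of $R'$ is determined by its two-dimensional morphism spaces, so it is the core of $R$. Thus $\delta_r$ acts on $R'$ with shift $r$ and nondiagonalizable monodromy. Proposition~\ref{prop:normal} gives $R'/\ang{\delta_r}\cong\Omega_r(T')$.

Now take $\rho=\delta_r$. By \eqref{eq:pushdown}, the sum of the finitely many objects $\pi Y$ has no morphisms to its nonzero shifts, and its endomorphism algebra is $R'/\ang{\delta_r}$. It generates $K^b(\add\Omega_r(T))$, because each $z\in X$ lies in a triangle with the target and the cone of $\beta_z$. So it is a tilting complex, and Rickard's theorem \cite{Rk1} applies.
\end{proof}

If some node is not a root, the last child of the parent of a deepest node admits the move (M1). This move decreases the sum of the depths. By Proposition~\ref{prop:moves}, we may therefore assume, up to derived equivalence, that all nodes are roots. For odd $r$, each forest then consists of $|T|/2$ roots. For even $r$, the moves (M2) bring all nodes into $T_0$. In both cases the result depends only on $r$ and $|T|$. This completes the proof of Theorem~B.

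\section{The standardness assertion and the published classification}\label{sec:published}

Theorem~\ref{thm:criterion} gives the exact range of validity of the standardness assertion in \cite[\S2.1]{Sko}. It holds for every Euclidean type other than $\widetilde A_{1,q}$. For example, it holds for the algebras of type $\widetilde A_{2,3}$ studied in \cite{AIS}. It fails for every type $\widetilde A_{1,q}$ with $q\ge2$, and it fails for the Kronecker type if and only if $\chr\kk\ne2$. For the Kronecker algebra with $\chr\kk\ne2$, the diagonalizability condition shown to be sufficient in \cite[Proposition~8.5]{A26} is also necessary.

Next consider a Brauer graph $\GG$ as in the introduction. Its edges other than the loop are the nodes of an ordered forest $T_0$, and every ordered forest occurs. The presentation of $\Omega(\GG)$ in \cite[\S2]{BHS} uses left-to-right composition, a loop $\alpha$, and an exceptional cycle $\beta_1\cdots\beta_s$. Its two exceptional relations are
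\[
 \alpha^2=\alpha\beta_1\cdots\beta_s,\qquad
 \alpha\beta_1\cdots\beta_s+\beta_1\cdots\beta_s\alpha=0.
\]
Taking $a$ for the loop and $b$ for the exceptional cycle, we obtain \eqref{eq:deformed} and (R4). The other relations become the remaining relations in (R1)--(R3) after the redundant loops at the leaves are eliminated. Thus $\Omega(\GG)=\Omega_1(T_0,T_0)$.

\begin{corollary}\label{cor:published}
The following statements hold.
\begin{enumerate}
\item Every algebra $\Omega(\GG)$ is of Euclidean type. It is nonstandard, with the single exception of $\Omega(1)$ in characteristic $2$.
\item Let $(T,r)$ be allowed, with $r\ge2$, and assume \eqref{eq:star}. Then $\Omega_r(T)$ is a nonstandard representation-infinite domestic selfinjective algebra which is not stably equivalent to any $\Omega(\GG)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Apply Theorems~A and B. The exception in (1) is standard by Lemma~\ref{lem:H}(3) and Theorem~\ref{thm:criterion}(2).
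\end{proof}

Part (2) disproves the completeness assertions of \cite[Theorem~2.1 and Theorem~1(2)]{BHS} in every characteristic. The derived equivalences among the algebras $\Omega(\GG)$ proved there are unaffected. The Nakayama permutation of $\Omega_r(T)$ shifts indices by $2$ modulo $r$, so the examples with $r\ge3$ are not even weakly symmetric.

Our classification is complete within the class of algebras of Euclidean type, and Corollary~\ref{cor:published}(1) shows that this class contains the family previously regarded as its complement. We do not prove that every representation-infinite domestic selfinjective algebra belongs to it.

\end{document}
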